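# Self-calibrating thermometry of propagating microwaves near the photon shot-noise limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The thermal occupation $n$ of a microwave waveguide can be read from the reflection of an emitter, where it competes with dephasing and amplifier noise, or by counting photons, which requires single-shot readout and a calibrated efficiency. Here we show theoretically that a transmon thermalized by the waveguide and coupled longitudinally to a narrow resonator avoids these limitations. The mean and the low-frequency variance of the resonator output lie on an exact parabola with roots at $n=0$ and $n=-1$. Two additional readings with uncalibrated added noise then give $n$ without any device parameter, for arbitrary anharmonicity and pure dephasing.

The mean tracks $n$ with a noise that approaches $\sqrt{2n(n+1)/\Gamma}$ at any amplifier efficiency, where $\Gamma$ is the radiative linewidth. We prove that this is optimal among time-averaged equilibrium thermometers. For large $\Gamma$, it also surpasses ideal conversion-based photon counters with the same parametric coupling rate. With the linewidth and amplifier of the reflection experiment, and assumed resonator parameters, we calculate $7\times10^{-6}$ photons/$\sqrt{\rm Hz}$ at $n=10^{-3}$, against the measured $4\times10^{-4}$. The figure is $9\times10^{-5}$ when the zero of the scale is also unknown.

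## I. Introduction

Residual thermal photons in microwave lines limit the coherence of superconducting qubits. The same lines serve as heat baths in quantum thermodynamics. Both applications call for a continuous thermometer that needs no comparison with another thermometer.

Scigliuzzo *et al.* [1] realized one by reflecting a weak tone from a transmon at the end of a waveguide. For a linewidth much smaller than the anharmonicity, their weak-probe result is

$$
r=-1+12\,n+4\gamma_\phi/\Gamma+2\Gamma_{\rm nr}/\Gamma , \tag{1}
$$

where $\gamma_\phi$ and $\Gamma_{\rm nr}$ are the pure dephasing and nonradiative decay rates. The sensitivity, $4\times10^{-4}$ photons/$\sqrt{\rm Hz}$, is set by the amplifier and does not improve as $n\to0$. Decoherence and circulator leakage give estimated systematic errors of order $10^{-4}$ and $10^{-3}$, respectively.

Later experiments reduced the role of dephasing, or separated local from waveguide baths, by fitting emission spectra or the spectra of coupled emitters [2–4]. Qubit radiometers [5] and photon counters [6,7] have also been used as thermometers. A cascaded counter with a bandwidth of 230 kHz has measured occupations down to $5\times10^{-6}$ [6], and a continuous counter has reached an efficiency of 0.47 over about 5 MHz [7]. These counters need single-shot readout and calibrated efficiencies and dark counts, and their bandwidth is limited by a parametric conversion process. In theory, a thermalizing probe whose individual jumps are resolved reaches the photon shot-noise limit [8,9].

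Here we analyze a thermometer that approaches this limit without resolving any jump, and whose reading depends on no device parameter. The transmon is never driven. Its photon number exerts a force on a slow resonator, which integrates the force before the signal meets the amplifier noise.

The ingredients have a long history. Number measurement through radiation pressure [10], longitudinal readout [11,12], and dispersive thermometry [13] are established. The thermal variance $n(n+1)$ is due to Einstein [14]. It was observed for propagating microwaves by Goetz *et al.* [15], and the statistics of the time-integrated photon number were derived in Ref. [16]. Calibrating a gain from variance against mean is the photon-transfer method for image sensors [17], and Ref. [18] extracts qubit populations from readout correlations. Our contribution is an exact self-calibration law for waveguide thermometry, its statistical error, and bounds that compare it with other schemes. All results are analytical.

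## II. Results

### A. Concept and model

We keep the transmon and waveguide of Ref. [1], and add a resonator $c$ of linewidth $\kappa$ with its own readout line. A longitudinal coupling modulated at the resonator frequency [11] gives, in the rotating frame of the resonator and with $\hbar=1$,

$$
H=\omega_{ge}N+\frac{\alpha}{2}N(N-1)+gN(c+c^\dagger)+H_\phi ,\qquad N=b^\dagger b . \tag{2}
$$

The term $H_\phi$ describes a dephasing environment. We require only that it commute with $N$ and not act on the resonator. It may be quantum, non-Gaussian, and non-Markovian.

We take the occupation and the density of states of the waveguide to be flat over the band explored by the transmon. The master equation is then

$$
\dot\rho=-i[H,\rho]+\Gamma(n+1)\mathcal D[b]\rho+\Gamma n\,\mathcal D[b^\dagger]\rho+\kappa\mathcal D[c]\rho , \tag{3}
$$

with $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We do not truncate the transmon, and we make no assumption about $\Gamma/|\alpha|$.

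A linear amplifier records one quadrature of the resonator output. In Appendix A we show that the record has exactly the statistics of

$$
y(t)=y_{\rm off}+G\,(h*N)(t)+\zeta(t). \tag{4}
$$

Here $N(t)$ is a classical birth–death process that depends only on $\Gamma$ and $n$. The gain is $G=2g/\sqrt\kappa$, the filter is $h(t)=(\kappa/2)e^{-\kappa t/2}$ for $t>0$, and $y_{\rm off}$ is an unknown offset. The noise $\zeta$ is white, Gaussian, and independent of $N$. Following Ref. [1], we write its spectral density as $S_\zeta=1/2\eta$, where $\eta$ is the efficiency of the amplification chain.

Neither the anharmonicity nor the dephasing appears in Eq. (4). The back-action of the measurement is itself pure dephasing, so it does not appear either. We can therefore increase $G$ by narrowing the resonator without disturbing the quantity being measured.

### B. Thermometry concept

The process $N(t)$ has mean $n$ and covariance $n(n+1)e^{-\Gamma|\tau|}$. From the record we form the mean $\bar y$ and a weighted covariance, which we call the variance for short:

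$$
V=\int_{0^+}^{\infty}d\tau\,\nu e^{-\nu\tau}\,\langle\delta y(t+\tau)\,\delta y(t)\rangle ,\qquad \delta y=y-\bar y . \tag{5}
$$

The rate $\nu$ is chosen in the data analysis. Since zero delay is excluded, white amplifier noise does not contribute to $V$. Equation (4) gives

$$
\bar y=y_{\rm off}+Gn,\qquad V=A\,G^2\,n(n+1), \tag{6}
$$

where $A>0$ depends on $\Gamma$, $h$, and $\nu$, but not on $n$. Eliminating $n$, we obtain

$$
V=A\,(\bar y-y_{\rm off})(\bar y-y_{\rm off}+G). \tag{7}
$$

As the occupation changes, the point $(\bar y,V)$ moves along a fixed parabola. One root is the reading that the thermometer would give at zero temperature. The other corresponds to $n=-1$. The roots thus supply both the zero and the unit of the photon-number scale, although neither is reached in the experiment.

### C. Thermometry with added noise

Three points determine the parabola. We take one reading $(\bar y_0,V_0)$ at the unknown occupation. We take two more after raising the occupation by different amounts, either by injecting white Gaussian noise or by heating an attenuator. The amounts need not be known. With the slopes $u_j=(V_j-V_0)/(\bar y_j-\bar y_0)$, the curvature and the slope at the first point are

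$$
A=\frac{u_2-u_1}{\bar y_2-\bar y_1},\qquad B=u_1-A(\bar y_1-\bar y_0). \tag{8}
$$

By Eq. (6), $B=AG(2n+1)$ and $B^2-4AV_0=A^2G^2$. Hence

$$
\boxed{\;n=\frac12\left[\left(1-\frac{4AV_0}{B^2}\right)^{-1/2}-1\right].\;} \tag{9}
$$

Within the model, Eq. (9) is exact at every occupation and contains only the six measured numbers. It requires no knowledge of $\Gamma$, $\alpha$, $g$, $\kappa$, the dephasing, the line attenuation, or the amplifier gain and noise. These quantities need only remain constant during the three readings. Circulator leakage in the readout line changes $y_{\rm off}$, $G$, and $h$, and so drops out as well.

Nonradiative decay into a bath of occupation $n_{\rm nr}$ shifts the result by at most $(\Gamma_{\rm nr}/\Gamma)|n_{\rm nr}-n|$ (Appendix D). For $\Gamma_{\rm nr}/\Gamma=10^{-4}$, as in Ref. [1], and $n_{\rm nr}=10^{-2}$, the shift is about $10^{-6}$. A cold loss channel gives only a relative error, whereas in Eq. (1) it gives an offset.

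### D. Sensitivity

We use the noise equivalent thermal photons, $\mathrm{NETP}^2=t\,\mathrm{Var}(\hat n)$, for an estimate $\hat n$ obtained in a long time $t$. The thermometer has two modes of operation.

In the *tracking* mode, $y_{\rm off}$ and $G$ are known from Eq. (7), and we read $n$ from the mean. The zero-frequency noise of Eq. (4), divided by $G^2$, gives

$$
\boxed{\;\mathrm{NETP}^2=\frac{2n(n+1)}{\Gamma}+\frac{\kappa}{8\eta g^2}.\;} \tag{10}
$$

The first term is the photon shot noise. The second can be made arbitrarily small, for any $\eta>0$ and $g>0$, by reducing $\kappa$. There is no dead time, and the response is linear at all $n$.

The cost is speed. For a small modulation of $n$ at frequency $\omega$, the second term is multiplied by $(1+\omega^2/\Gamma^2)(1+4\omega^2/\kappa^2)$. At the best choice, $\kappa=2\omega$, it becomes $\omega(1+\omega^2/\Gamma^2)/2\eta g^2$. For the values used below and $\eta=0.014$, the sensitivity is better than that of Ref. [1] up to $\omega/2\pi\approx10$ MHz.

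In the *absolute* mode, we treat the offset as unknown and read $n$ from $V$. Only the constant $AG^2$ is carried over from the calibration. Let $m=n(n+1)$, and let

$$
\varrho=\frac{16\eta g^2m}{\Gamma\kappa}
$$

be the ratio of the two terms in Eq. (10). For $\nu=3\kappa/2$ and to leading order in $\kappa/\Gamma$, Appendix B gives

$$
\mathrm{NETP}_{\rm abs}^2=\frac{m^2}{(2n+1)^2}\left[\frac{64+56\varrho+19\varrho^2}{3\kappa\varrho^2}+\frac{6(5m+1)}{\Gamma m}\right]. \tag{11}
$$

Choosing $\kappa$ so that $\varrho=2$, we find for $n\ll1$

$$
\mathrm{NETP}_{\rm abs}^2\simeq n\left(\frac{21\,\Gamma}{8\eta g^2}+\frac6\Gamma\right). \tag{12}
$$

If the resonator can be narrowed accordingly, the noise therefore scales as $\sqrt n$ even when no zero reference is available.

### E. Comparison with other thermometers

We first ask whether a different absorber or observable could lower the shot-noise term. Consider any absorber coupled to the waveguide through $\sqrt\Gamma L$, where $L$ removes one excitation. Let its Hamiltonian and dephasing processes conserve the excitation number, so that it equilibrates with the waveguide. In Appendix C we prove that the time average of any number-conserving observable obeys

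$$
\mathrm{NETP}^2\ge\frac{2n(n+1)^2}{\Gamma\langle LL^\dagger\rangle}. \tag{13}
$$

For a transmon, a qubit, or a normalized collective mode of either, $\langle LL^\dagger\rangle\le n+1$. Equation (10) attains the resulting bound at every $n$ as $\kappa\to0$. For $n\ll1$, it is within a factor of two in variance of the value $n/\Gamma$ obtained by ideally registering every absorption [8,9].

Our scheme does not require $\Gamma$ to be smaller than the anharmonicity or the parametric coupling. In the counters of Refs. [6,7], by contrast, every detected photon must cross a parametrically driven link. If that link has coupling rate $g$, we show in Appendix C that even ideal readout gives

$$
\mathrm{NETP}^2_{\rm counter}\ge n/g\qquad(n\ll1). \tag{14}
$$

Equation (10) lies below this bound whenever $\Gamma\ge4g(n+1)$ and $\kappa<4\eta gn$. As $\kappa\to0$, the advantage in variance approaches $\Gamma/2g$.

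Table I gives examples. The entry for Ref. [7] is our Poisson estimate $(4n/\eta_d\kappa_D)^{1/2}$, using the reported efficiency $\eta_d=0.47$ and bandwidth $\kappa_D/2\pi=5.37$ MHz. The two values of $\eta$ are those of the amplification chains in Refs. [1] and [7].

**Table I.** Sensitivities in photons/$\sqrt{\rm Hz}$ at $n=10^{-3}$. The last four rows assume $g/2\pi=20$ MHz.

| Scheme | $\Gamma/2\pi$ | $\kappa/2\pi$ | $\eta$ | NETP | NETP$_{\rm abs}$ |
|---|---|---|---|---|---|
| Reflection [1], measured | 38 MHz | – | 0.014 | $4\times10^{-4}$ | – |
| Continuous counter [7], inferred | – | – | 0.11 | $1.6\times10^{-5}$ | – |
| Ideal counter, Eq. (14) | any | – | ideal | $\ge2.8\times10^{-6}$ | – |
| This work | 38 MHz | 10 kHz | 0.014 | $6.6\times10^{-6}$ | $8.6\times10^{-5}$ |
| This work | 38 MHz | 10 kHz | 0.11 | $3.6\times10^{-6}$ | $2.0\times10^{-5}$ |
| This work | 200 MHz | 1 kHz | 0.11 | $1.4\times10^{-6}$ | $4.6\times10^{-5}$ |

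## III. Discussion

We have shown that a slow longitudinal probe turns a waveguide-coupled transmon into a thermometer that determines its own zero and scale. Dephasing, anharmonicity, and readout leakage disappear from the primary relation. At the linewidth and amplifier efficiency of Ref. [1], the calculated tracking sensitivity is sixty times better than the measured one. With a larger linewidth, it passes the limit for conversion-based counters of equal coupling rate.

These are predictions of a model, and three qualifications apply. First, the values of $g$ and $\kappa$ are design assumptions. We know of no experiment that combines them with a strongly damped transmon. The coupling pump must also not heat the transmon.

Second, the tracking sensitivity requires an offset that is stable at the level of the change being measured. The absolute mode needs only stability over the averaging run. It improves on Ref. [1], but in Table I it does not surpass a calibrated counter in sensitivity. Its advantage there is the absence of an efficiency calibration.

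Third, Eq. (9) assumes a flat spectrum, harmonic matrix elements, and a force linear in $N$. A real transmon departs from the last two at higher levels. If this matters, one can take $\Gamma$ from spectroscopy, so that $A$ is known, and calibrate with a single added-noise reading at small $n$. Alternatively, one can use a more weakly anharmonic absorber, since the scheme makes no use of the anharmonicity.

## Appendix A: Thermometer model

### 1. Statistics of the record

We group the resonator, its output line, and the dephasing environment into one auxiliary system. The total Hamiltonian then has the form $\sum_k|k\rangle\langle k|\otimes H_k$, where $|k\rangle$ is a transmon level. The diagonal blocks $\rho_k=\langle k|\rho|k\rangle$ obey the closed equations

$$
\dot\rho_k=-i[H_k,\rho_k]+w^+_{k-1}\rho_{k-1}+w^-_{k+1}\rho_{k+1}-(w^+_k+w^-_k)\rho_k , \tag{A1}
$$

$$
w^+_k=\Gamma n(k+1),\qquad w^-_k=\Gamma(n+1)k .
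$$

Cross terms between different transmon transitions act only on off-diagonal blocks. Equation (A1) therefore holds for any $\Gamma/|\alpha|$.

We expand the solution in the number of transitions. Each term is the probability of a path $N(t)$ of the classical chain with rates $w_k^\pm$, multiplied by the auxiliary state evolved under $H_{N(t)}$. The rates are numbers, so the path probabilities do not depend on $H_k$. The reduced auxiliary state, $\sum_k\rho_k$, is thus exactly that of a system driven by the classical signal $N(t)$.

For a given path, the resonator is linear:

$$
\dot c=-igN(t)-\frac\kappa2c+\sqrt\kappa\,c_{\rm in},\qquad c_{\rm out}=c_{\rm in}-\sqrt\kappa\,c . \tag{A2}
$$

Its output is vacuum displaced by $i(2g/\sqrt\kappa)(h*N)$. Taking the imaginary part, and adding the amplifier noise and any constant drive, gives Eq. (4).

### 2. Cumulants

The stationary distribution of the chain is geometric, with mean $n$ and variance $m=n(n+1)$. The mean drift from level $k$ is $w_k^+-w_k^-=-\Gamma(k-n)$. Since it is linear in $k$, the covariance is $me^{-\Gamma|\tau|}$, and the spectrum is

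$$
S_N(\omega)=\frac{2m\Gamma}{\Gamma^2+\omega^2}. \tag{A3}
$$

The same drift equation gives the response $(1-i\omega/\Gamma)^{-1}$ of $\langle N\rangle$ to a modulation of $n$. Together with $|h(\omega)|^2=(1+4\omega^2/\kappa^2)^{-1}$, this gives Eq. (10) and its frequency dependence.

For the higher cumulants, we write $\langle\exp(s\int_0^tN\,dt')\rangle\sim e^{\theta(s)t}$ [16]. The rate $\theta$ is the leading eigenvalue of the generator of the chain plus $sk$. Inserting the eigenfunction $z^k$ gives

$$
\theta=\Gamma n(z-1),\qquad \Gamma(n+1)(z^{-1}-1)+\Gamma n(z-1)+s=0 .
$$

Eliminating $z$ gives $\theta=ns+\theta(\theta+s)/\Gamma$. Iterating from $\theta(0)=0$,

$$
\theta=ns+\frac{m}{\Gamma}s^2+\frac{m(2n+1)}{\Gamma^2}s^3+\frac{m(5m+1)}{\Gamma^3}s^4+\dots \tag{A4}
$$

The second and fourth cumulants per unit time are therefore $c_2=2m/\Gamma$ and $c_4=24m(5m+1)/\Gamma^3$.

## Appendix B: Data analysis

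### 1. Error of the variance

We estimate $V$ by replacing the expectation in Eq. (5) with a time average. Using the sample mean in place of $\bar y$ introduces an error of order $1/t$, which is negligible at long times.

The spectrum of the record is $S=S_\zeta+G^2|h|^2S_N$. With $W(\omega)=\nu^2/(\nu^2+\omega^2)$, we have

$$
V=G^2\int\frac{d\omega}{2\pi}\,W|h|^2S_N .
$$

Because $S_N\propto m$, this proves Eq. (6) for any $\kappa$ and $\nu$.

The fourth moment of $\delta y$ is a sum of pairings and a connected part. The pairings contribute $2\int W^2S^2\,d\omega/2\pi$ to $t\,\mathrm{Var}(\hat V)$. Only $N$ has a connected part, which contributes

$$
\int dt_2\,dt_3\,dt_4\;q(-t_2)\,q(t_3-t_4)\,C_4(0,t_2,t_3,t_4).
$$

Here $C_4$ is the fourth cumulant function of $N$, and $q$ is the inverse Fourier transform of $G^2W|h|^2$.

For $\kappa\ll\Gamma$, the kernel $q$ is constant over the range of $C_4$, so the connected part equals $q(0)^2c_4$. In the same limit, $V=q(0)c_2$. The connected part thus adds

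$$
\frac{c_4}{c_2^2}=\frac{6(5m+1)}{\Gamma m}
$$

to $t\,\mathrm{Var}(\hat V)/V^2$.

For the pairings, we set $v=2\omega/\kappa$ and $\nu=3\kappa/2$. Then $S=S_\zeta[1+\varrho/(1+v^2)]$ and $W=9/(9+v^2)$. We find $A=3\kappa/8\Gamma$ and $V=3\kappa\varrho S_\zeta/16$. The required integrals are

$$
\int\frac{dv}{2\pi}\frac{W^2}{(1+v^2)^j}=\frac34,\ \frac{21}{64},\ \frac{57}{256}\qquad(j=0,1,2).
$$

Collecting terms,

$$
\frac{t\,\mathrm{Var}(\hat V)}{V^2}=\frac{64+56\varrho+19\varrho^2}{3\kappa\varrho^2}+\frac{6(5m+1)}{\Gamma m}. \tag{B1}
$$

Since $V\propto m$ and $dm/dn=2n+1$, Eq. (11) follows. At $\varrho=2$, the first term is $21/\kappa$, which gives Eq. (12).

### 2. Error of the calibration

Let $\epsilon_j$ be the relative error of $V_j$, and let the two raised occupations satisfy $n\ll n_1<n_2$, with $n\ll1$. Linearizing Eqs. (8) and (9) gives

$$
\frac{\delta n}{n}=\epsilon_0+\frac{(1+n_2)(1+2n_1)\,\epsilon_2-(1+n_1)(1+2n_2)\,\epsilon_1}{n_2-n_1}. \tag{B2}
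$$

At the raised occupations $\varrho\gg1$, so $\langle\epsilon_j^2\rangle\simeq19/3\kappa t_j$. The squared relative errors of the differences $\bar y_j-\bar y_0$ are of order $1/\Gamma n_jt_j$, and are negligible when $\Gamma n_j\gg\kappa$.

For $n_1=0.1$, $n_2=1$, and $\kappa/2\pi=10$ kHz, ten seconds at each raised occupation fix the scale to about 1.5%. This step is needed only once while the setup is stable, and it is not included in Table I.

## Appendix C: Bounds on the sensitivity

### 1. Time-averaged equilibrium thermometers

Let $[N,L]=-L$, and let the generator $\mathcal L$ contain $\Gamma(n+1)\mathcal D[L]+\Gamma n\mathcal D[L^\dagger]$. Let its remaining terms be a Hamiltonian and Hermitian jump operators that commute with $N$. These include the back-action of the readout. Then $\rho\propto x^N$, with $x=n/(n+1)$, is stationary, and we assume that the absorber relaxes to it.

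Suppose that the record consists of an observable $O$ commuting with $N$, plus independent noise. The following argument is of the kind used for kinetic uncertainty relations [19]. Define

$$
Y=\int_0^\infty e^{\mathcal L^\dagger t}\,\delta O\,dt,\qquad C=[L,Y].
$$

Then $\mathcal L^\dagger Y=-\delta O$. Since $Y$ commutes with $N$, the operator $C$ removes one excitation. For any two such operators $C$ and $D$, we have $\langle D^\dagger C\rangle=x\langle CD^\dagger\rangle$.

The zero-frequency noise of $O$ is $S_O=\langle Y\delta O+\delta O\,Y\rangle$. We use stationarity, $\langle\mathcal L^\dagger(Y^2)\rangle=0$, and the identity

$$
\mathcal L^\dagger(Y^2)-Y\mathcal L^\dagger Y-(\mathcal L^\dagger Y)Y=\sum_j[L_j,Y]^\dagger[L_j,Y],
$$

where the sum runs over all jump operators. Keeping only the two waveguide terms gives

$$
S_O\ge\Gamma(n+1)\langle C^\dagger C\rangle+\Gamma n\langle CC^\dagger\rangle=2\Gamma n\langle CC^\dagger\rangle . \tag{C1}
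$$

First-order perturbation theory gives the responsivity

$$
\partial_n\langle O\rangle=\Gamma\big\langle(\mathcal D[L]+\mathcal D[L^\dagger])^\dagger Y\big\rangle
=\Gamma\,\mathrm{Re}\big(\langle CL^\dagger\rangle-\langle L^\dagger C\rangle\big)
=\frac{\Gamma\,\mathrm{Re}\langle CL^\dagger\rangle}{n+1}. \tag{C2}
$$

The Cauchy–Schwarz inequality gives $|\langle CL^\dagger\rangle|^2\le\langle CC^\dagger\rangle\langle LL^\dagger\rangle$. Inserting this and Eqs. (C1) and (C2) into $\mathrm{NETP}^2\ge S_O/(\partial_n\langle O\rangle)^2$ proves Eq. (13).

### 2. Conversion-based counters

At weak excitation, the counters of Refs. [6,7] are described by passive linear networks. Suppose that every counted photon crosses one link, $g(a_1^\dagger a_2+{\rm h.c.})$.

The stationary matrix $M_{ij}=\langle a_i^\dagger a_j\rangle$ is linear in the input occupations, with positive semidefinite coefficients. It equals $n\mathbb 1$ if all inputs have occupation $n$. With $n$ in the waveguide and vacuum elsewhere, we therefore have $0\le M\le n\mathbb 1$.

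It follows that $\|M-n\mathbb 1/2\|\le n/2$, and hence $|M_{12}|\le n/2$. The photon flux through the link is $2g|\mathrm{Im}\,M_{12}|\le gn$. For $n\ll1$, the counts are Poissonian with a rate $R\propto n$, and $R\le gn$. Thus $\mathrm{NETP}^2=n^2/R\ge n/g$.

## Appendix D: Influence of imperfections

A nonradiative channel adds to the rates in Eq. (A1). All results remain valid with $\Gamma\to\Gamma+\Gamma_{\rm nr}$ and

$$
n\to\frac{\Gamma n+\Gamma_{\rm nr}n_{\rm nr}}{\Gamma+\Gamma_{\rm nr}},
$$

which gives the shift quoted in Sec. II C.

A spurious force on the resonator, with flat spectral density $S_F$ in units of $N$, adds $\Gamma S_F/2$ to the inferred $m$. Internal resonator loss $\kappa_i$, into a bath whose occupation exceeds that of the readout line by $\Delta n_c$, corresponds to $S_F=\kappa_i\Delta n_c/2g^2$. The resulting shift is below $3\times10^{-4}\Delta n_c$ for the parameters of Table I.

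Any background that is independent of the pump can be measured at $g=0$ and subtracted. Pump noise cannot be removed in this way. However, if two independently pumped resonators probe the same transmon, their cross-covariance still has the form of Eq. (6), with $G^2$ replaced by $G_1G_2$. Noise that is independent between the two then drops out of Eq. (9).

Finally, the resonator must remain linear. A constant drive can cancel its mean displacement, and the known effect of that drive is subtracted from $\bar y$. The remaining fluctuations hold $g^2c_2/\kappa$ photons. For $\Gamma/2\pi=38$ MHz and $\kappa/2\pi=10$ kHz, this is about two photons at $n=10^{-3}$ and $4\times10^3$ at $n=1$.

## References

1. M. Scigliuzzo, A. Bengtsson, J.-C. Besse, A. Wallraff, P. Delsing, and S. Gasparinetti, Phys. Rev. X **10**, 041054 (2020); arXiv:2003.13522.
2. Y. Lu *et al.*, arXiv:2107.12700.
3. A. Sharafiev, M. Juan, M. Cattaneo, and G. Kirchmair, arXiv:2407.05958.
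4. S. Sundelin *et al.*, arXiv:2609.37149.
5. Z. Wang *et al.*, Phys. Rev. Lett. **126**, 180501 (2021).
6. A. S. May *et al.*, arXiv:2502.14804.
7. V. Kulkarni, M. A. Aamir, S. Sundelin, and S. Gasparinetti, arXiv:2608.12972.
8. J. Boeyens *et al.*, arXiv:2307.13407; M. Mehboudi, F. Meier, M. Huber, and H. J. D. Miller, arXiv:2408.01313.
9. P. Sekatski and M. Perarnau-Llobet, arXiv:2107.04425.
10. K. Jacobs, P. Tombesi, M. J. Collett, and D. F. Walls, Phys. Rev. A **49**, 1961 (1994).
11. N. Didier, J. Bourassa, and A. Blais, Phys. Rev. Lett. **115**, 203601 (2015).
12. S. Touzard *et al.*, Phys. Rev. Lett. **122**, 080502 (2019).
13. O.-P. Saira *et al.*, Phys. Rev. Applied **6**, 024005 (2016).
14. A. Einstein, Phys. Z. **10**, 185 (1909).
15. J. Goetz *et al.*, Phys. Rev. Lett. **118**, 103602 (2017).
16. A. A. Clerk and D. W. Utami, Phys. Rev. A **75**, 042302 (2007).
17. J. R. Janesick, *Photon Transfer* (SPIE Press, 2007).
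18. A. Kulikov, R. Navarathna, and A. Fedorov, Phys. Rev. Lett. **124**, 240501 (2020).
19. I. Di Terlizzi and M. Baiesi, J. Phys. A **52**, 02LT03 (2019).
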